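\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[cm]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NZVD}{\mathcal{V}_{\neq 0}}
\newcommand{\NZNN}{\mathsf{NN}_{\neq 0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pow}{\operatorname{pow}}

\title{Tight Bounds for Nonzero Voronoi Diagrams of Uncertain Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When data points are known only through probability distributions, several of them may have a chance of being nearest to a query. The nonzero Voronoi diagram partitions space according to this set of candidates. We determine its worst-case complexity for $n$ uncertain points, up to constant factors, in three settings.
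(i) For disks in the plane with ply at most $\sigma$ and ratio of radii at most $\lambda$, it is $\Theta(n^2\min\{n,\sigma(1+\log_n\lambda)\})$. For disjoint disks, the previous bounds were $O(\lambda n^2)$ and $\Omega(n^2)$.
(ii) For planar discrete distributions with at most $k\ge2$ locations each, it is $\Theta(n^3+kn^2\alpha(n))$, where $\alpha$ is the inverse Ackermann function. The previous bound was $O(kn^3)$.
(iii) For balls in $\reals^d$, $d\ge3$, it is $\Theta(n^{d+1})$, even if the balls are disjoint and congruent.
\end{abstract}

\section{Introduction}

The Voronoi diagram of $n$ points in the plane has linear size, and it reduces nearest-neighbor search to point location. If the positions of the points are imprecise, a query no longer has a single answer, and one asks for every point that could be its nearest neighbor. The corresponding subdivision is the nonzero Voronoi diagram.

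Agarwal, Aronov, Har-Peled, Phillips, Yi, and Zhang~\cite{AAH} proved that its worst-case complexity is $\Theta(n^3)$ when each point is confined to a disk. Their cubic examples use heavily overlapping disks, and their bounds for disjoint disks and for discrete distributions leave polynomial gaps. This paper determines how the complexity depends on the overlap of the disks, on their sizes, and on the number of locations in a discrete distribution.

\subsection{Problem definition}

Let $\PP=\{P_1,\dots,P_n\}$ be a set of independent random points. Only their supports, called \emph{uncertainty regions}, will matter. In the \emph{continuous case} the region of $P_i$ is a closed disk $D_i$. In the \emph{discrete case} it is a set of at most $k$ \emph{locations}, which we also denote by $P_i$.

Write $\delta_i(x)$ and $\Delta_i(x)$ for the smallest and largest Euclidean distances from $x$ to the $i$th region, and put $\Delta(x)=\min_i\Delta_i(x)$. As in \cite[Lemma~2.1]{AAH}, the set of possible nearest neighbors of $x$ is
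\[
 \NZNN(x)=\{P_i \mid \delta_i(x)<\Delta_\ell(x)\text{ for all }\ell\ne i\}.
\]
Let $\gamma_i$ be the boundary of $\{x\mid P_i\in\NZNN(x)\}$. The \emph{nonzero Voronoi diagram} $\NZVD(\PP)$ is the subdivision induced by $\gamma_1,\dots,\gamma_n$. Each $\gamma_i$ is made of hyperbolic arcs or straight edges, whose endpoints are its \emph{breakpoints}. The remaining vertices of the diagram are \emph{crossings} of two curves. The \emph{complexity} of the diagram is its number of faces of all dimensions.

The \emph{ply} of a family of disks is the largest number of them that share a point, so disjoint disks have ply $1$. Its \emph{spread} is the ratio of the largest radius to the smallest.

As in \cite{AAH}, we work in general position. For disks we need only that no two bounding circles coincide or touch. In the discrete case we assume that the locations are distinct, with no three collinear and no four cocircular. Our lower bounds are attained in general position. All asymptotic bounds are for $n$ larger than a constant, and their hidden constants depend only on the dimension.

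\subsection{Previous work}

\paragraph{Nonzero Voronoi diagrams.}
Sember and Evans~\cite{SE} studied the diagram for disks and gave an $O(n^4)$ bound; their longer report~\cite{ES} announces a tight bound. Cheng et al.~\cite{CXY} studied it under the name UV-diagram.

The closest work is \cite{AAH}. It proves an $O(n^3)$ bound for arbitrary disks, with a matching lower bound for overlapping congruent disks. For disjoint disks of spread $\lambda$ it proves the bounds $O(\lambda n^2)$ and $\Omega(n^2)$, and for discrete distributions it proves $O(kn^3)$. We know of no later improvement of these bounds. That paper also gives data structures for computing $\NZNN(x)$ and for estimating nearest-neighbor probabilities, which we do not consider here.

\paragraph{Related techniques.}
We take from \cite{AAH} the description of the diagram by the curves $\gamma_i$, the use of polar coordinates, the packing of disks by size classes, and the plan of building lower bounds from three families of disks. Measuring a piece of a bisector by the angle it subtends at a site is the idea behind the stable Delaunay graphs of Agarwal et al.~\cite{AGG}. In the discrete case, $\Delta$ defines the Hausdorff Voronoi diagram, where arguments about crossing chords like the one in Lemma~\ref{lem:inner} are familiar~\cite{Pap}. The factor $\alpha(n)$ comes from lower envelopes of segments~\cite{HS,WS}, in the same way as in the bound of Aronov and Sharir~\cite{AS} for one cell in the common exterior of convex polygons.

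\subsection{Our results}

We prove the following worst-case bounds on the complexity of $\NZVD(\PP)$.
\begin{enumerate}
\item[(i)] For disks of ply at most $\sigma$ and spread at most $\lambda$, it is
\[
 \Theta\Bigl(n^2\min\Bigl\{n,\ \sigma\Bigl(1+\frac{\log\lambda}{\log n}\Bigr)\Bigr\}\Bigr),
\]
for all $1\le\sigma\le n$ and all $\lambda\ge1$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item[(ii)] For discrete distributions, it is $\Theta(n^3+kn^2\alpha(n))$ for all $k\ge2$ (Theorem~\ref{thm:discrete}).
\item[(iii)] For balls in $\reals^d$, $d\ge3$, it is $\Theta(n^{d+1})$, whatever bounds are imposed on ply and spread (Theorem~\ref{thm:high}).
\end{enumerate}

\paragraph{Continuous case.}
Result (i) contains the $\Theta(n^3)$ theorem of \cite{AAH} as the case $\sigma=n$. For disjoint disks it replaces the factor $\lambda$ by $1+\log_n\lambda$. Thus the worst-case complexity is quadratic exactly when the spread is polynomial in $n$. Disjointness alone does not help: with spread $n^{\Theta(n)}$ the complexity is cubic again.

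The bound in \cite{AAH} treats each pair of curves separately, whereas we count over all pairs at once. Crossings of $\gamma_i$ and $\gamma_j$ are endpoints of certain arcs on the bisector of $D_i$ and $D_j$. An arc that subtends a small angle forces two disks to be nearly tangent, and there are few such pairs. Arcs that subtend a moderate angle are counted by a packing argument, and each bisector has only a constant number of other arcs.

\paragraph{Discrete case.}
We show that two curves cross $O(n+k)$ times, improving the $O(nk)$ bound of \cite{AAH}. The reason is that a third uncertain point can begin and cease to dominate $P_i$ and $P_j$ within a single edge of their bisector only once. In particular, the diagram has $O(n^3)$ complexity for all $k\le n/\alpha(n)$.

\section{Nonzero Voronoi diagram in the plane}

We treat disks first and discrete distributions second. In each case the upper bound is followed by matching constructions.

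\subsection{Continuous case}

Let $D_i$ have center $c_i$ and radius $r_i$, where $1\le r_1\le\dots\le r_n\le\lambda$, and let the ply be at most $\sigma$. Here $\Delta_i(x)=\|x-c_i\|+r_i$ and
\[
 \gamma_i=\{x\mid \|x-c_i\|-r_i=\Delta(x)\}.
\]
Each $\gamma_i$ consists of $O(n)$ hyperbolic arcs \cite[Lemma~2.2]{AAH}. The number of edges of the diagram, and hence its complexity, is therefore
\begin{equation}\label{eq:total}
 O\Bigl(n^2+\sum_{i<j}|\gamma_i\cap\gamma_j|\Bigr).
\end{equation}

Fix $i<j$, and put $h=\|c_j-c_i\|$ and $s=r_j-r_i\ge0$. Every point of $\gamma_i\cap\gamma_j$ lies on the \emph{bisector}
\[
 b_{ij}=\{x\mid \|x-c_i\|-r_i=\|x-c_j\|-r_j\}.
\]
Let $R(x)$ denote the common value of the two sides. The bisector is empty if $s>h$, and $s=h$ is excluded by general position, so assume $s<h$. Take $c_i$ as the origin and write $x=\rho v$ with $\rho>0$ and $\|v\|=1$. Squaring $\|x-c_j\|=\rho+s$ gives the polar equation of $b_{ij}$:
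\begin{equation}\label{eq:polar}
 \frac1{2\rho}=\frac{\ip{c_j}{v}+s}{h^2-s^2}.
\end{equation}
Thus $b_{ij}$ is a smooth curve parametrized by an open interval of directions $v$. The \emph{width} of an arc of $b_{ij}$ is the angular length of its interval of directions.

We record two facts. First, $\rho$ increases with the angle between $v$ and $c_j$, so the maximum of $R$ on a bounded closed arc is attained at an endpoint. Second, two points on an arc of width $\omega$ subtend an angle of at most $\omega$ at $c_j$ as well as at $c_i$. Indeed, as $x$ moves along $b_{ij}$, its distances from $c_i$ and $c_j$ change at the same rate. Its angular speeds about these centers are therefore inversely proportional to the distances, and $c_j$ is never the closer one.

For each $\ell$, define $f_\ell=\Delta_\ell-R$ on $b_{ij}$. A point $x\in b_{ij}$ is \emph{blocked} if $f_\ell(x)<0$ for some $\ell$. This means that the disk $W(x)$ with center $x$ and radius $R(x)$, which touches $D_i$ and $D_j$ from the outside, contains some $D_\ell$ in its interior. A \emph{blocked arc} is a connected component of the set of blocked points of $b_{ij}$.

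\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] Each $f_\ell$ has at most two zeros.
\item[(ii)] If $x$ is a local minimum of $f_\ell$ and $f_\ell(x)\le0$, then $c_\ell$ lies on the segment $c_\nu x$ for some $\nu\in\{i,j\}$.
\item[(iii)] Every point of $\gamma_i\cap\gamma_j$ is an endpoint of a blocked arc of $b_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $t=r_i+r_\ell$. At a zero $x=\rho v$ we have $\|x-c_\ell\|=\rho-t$. Hence $\|c_\ell\|\ge t$, and the inequality is strict by general position. Squaring gives $1/(2\rho)=(\ip{c_\ell}{v}-t)/(\|c_\ell\|^2-t^2)$. Comparing with \eqref{eq:polar}, we get a linear equation in $v$ with nonzero constant term. At most two unit vectors satisfy it.

(ii) The claim is trivial if $x=c_\ell$. Otherwise let $u_i,u_j,u_\ell$ be the unit vectors pointing from $c_i,c_j,c_\ell$ to $x$, and let $\tau$ be a unit tangent of $b_{ij}$ at $x$. Differentiating along the bisector gives $\ip{u_i}{\tau}=\ip{u_j}{\tau}=\ip{u_\ell}{\tau}$. At most two unit vectors have a given inner product with $\tau$, and $u_i\ne u_j$ because $s<h$. So $u_\ell=u_\nu$ for some $\nu\in\{i,j\}$. Finally, $f_\ell(x)\le0$ gives $\|x-c_\ell\|<\|x-c_\nu\|$.

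(iii) A point $x\in\gamma_i\cap\gamma_j$ is not blocked, and $f_\ell(x)=0$ for some $\ell$. If $x$ were a local minimum of $f_\ell$, then (ii) would give $\|c_\ell-c_\nu\|=r_\ell+r_\nu$, contrary to general position. So $x$ is a limit of blocked points. By (i) there are finitely many blocked arcs, and $x$ is an endpoint of one of them.
\end{proof}

Assume $n\ge16$, and set
\[
 \theta=n^{-1/4}\le 1/2,\qquad L=1+\log_n\lambda .
\]
A bounded blocked arc is \emph{short} if its width is at most $\theta$, and \emph{medium} if its width is in $(\theta,1]$. A bisector has at most eight other blocked arcs: two unbounded ones, and six of width greater than $1$.

We will use the following \emph{packing bound}: at most $\sigma(\kappa+2)^2$ of the disks of radius at least $r$ can meet a given disk of radius $\kappa r$. To see this, replace each such disk by a subdisk of radius $r$ that still meets the given one, and compare areas.

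\begin{lemma}\label{lem:short}
The number of short arcs on all bisectors is $O(\sigma Ln^2)$.
\end{lemma}

\begin{proof}
Call two disks \emph{close} if the distance between them is at most $4\theta$ times the larger radius. We first count close pairs. Fix $i$ and an integer $t\ge0$, and let $r=r_i\theta^{-t}$. A disk with radius in $[r,r/\theta)$ that is close to $D_i$ comes within distance $r_i+4r\le5r$ of $c_i$. There are $O(\sigma)$ such disks by the packing bound. At most $1+4\log_n\lambda$ values of $t$ occur, so there are $O(\sigma Ln)$ close pairs.

Now take a short arc of $b_{ij}$. For some $\ell$ it contains a component $J$ of $\{f_\ell<0\}$, and both endpoints of $J$ are zeros of $f_\ell$. By Lemma~\ref{lem:basic}(i), different short arcs of $b_{ij}$ give different indices $\ell$. We show that $D_\ell$ is close to $D_i$ or to $D_j$.

Let $y$ minimize $f_\ell$ on $J$. By Lemma~\ref{lem:basic}(ii), $c_\ell$ lies on $c_\nu y$ for some $\nu\in\{i,j\}$. Put $g=\|c_\ell-c_\nu\|$, and choose an endpoint $x$ of $J$ with $R(x)\ge R(y)$. Then $\|x-c_\nu\|\ge\|y-c_\nu\|\ge g$. The angle $\angle xc_\nu y$ is at most $\theta$, so the point of $c_\nu x$ at distance $g$ from $c_\nu$ is within distance $\theta g$ of $c_\ell$. Since $f_\ell(x)=0$,
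\[
 \|x-c_\nu\|-r_\nu-r_\ell=\|x-c_\ell\|\le\|x-c_\nu\|-g+\theta g .
\]
Hence $g\le(r_\nu+r_\ell)/(1-\theta)\le(1+2\theta)(r_\nu+r_\ell)$, and $D_\ell$ is close to $D_\nu$.

The arc is determined by the ordered close pair $(\nu,\ell)$ and the other index in $\{i,j\}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:medium}
The number of medium arcs on all bisectors is $O(\sigma n\theta^{-3}\log(2\lambda))$.
\end{lemma}

\begin{proof}
Fix a set $U$ of $O(1/\theta)$ directions in which consecutive directions are at most $\theta/2$ apart. Give each medium arc of $b_{ij}$, $i<j$, a label $(i,u,r)$ as follows. The direction $u\in U$ lies in the arc's interval of directions, at an angle of at least $\theta/4$ from both ends. The number $r$ has the form $2^tr_i$, for an integer $t\ge0$, and satisfies $r\le r_j<2r$. There are $O(n\theta^{-1}\log(2\lambda))$ labels, so it suffices to show that each is used $O(\sigma/\theta^2)$ times.

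Fix a label, take $c_i$ as the origin, and set
\[
 T=\frac{16r}{\sin(\theta/10)}=O(r/\theta).
\]
Arcs with this label have distinct indices $j$. Discard the indices with $\|c_j\|<T$; by the packing bound there are $O(\sigma/\theta^2)$ of them. If any indices remain, choose the one, $j$, for which the ray in direction $u$ meets $b_{ij}$ farthest from the origin. We claim that every remaining index $\ell$ satisfies $\|c_\ell-c_j\|<T$. A second use of the packing bound then completes the proof.

Suppose that the claim fails for $\ell$, and write $z=c_\ell$. Then $h=\|c_j\|$, $\|z\|$, and $\|z-c_j\|$ are all at least $T$. The numbers $s=r_j-r_i$ and $s'=r_\ell-r_i$ lie in $[0,2r)$. For a point $\rho v\in b_{ij}$, define
\[
 F(v)=\frac{\|z-\rho v\|^2-\rho^2}{2\rho}=\frac{\|z\|^2}{2\rho}-\ip zv .
\]
Note that $F(v)\ge\|z-\rho v\|-\rho$. Let $v_1,v_2$ be the directions of the endpoints of the chosen arc of $b_{ij}$. These endpoints are not blocked, so
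\begin{equation}\label{eq:ends}
 F(v_1),\,F(v_2)\ge-r_i-r_\ell\ge-3r .
\end{equation}
Let $\rho'u$ be the point of $b_{i\ell}$ in direction $u$. By \eqref{eq:polar} applied to $b_{i\ell}$, we have $(\|z\|^2-s'^2)/(2\rho')=\ip zu+s'$. In particular, $2\rho'\ge\|z\|-s'\ge s'$. The choice of $j$ now gives
\begin{equation}\label{eq:middle}
 F(u)\le\frac{\|z\|^2}{2\rho'}-\ip zu=s'+\frac{s'^2}{2\rho'}\le4r .
\end{equation}

Next we show that $F$ is nearly linear. Substituting \eqref{eq:polar} gives $F(v)=\ip wv+E(v)$, where
\[
 w=\frac{\|z\|^2}{h^2}\,c_j-z,\qquad
 |E(v)|\le\frac{\|z\|^2(s+s^2/h)}{h^2-s^2}=\frac{s\|z\|^2}{h(h-s)}\le\frac{4r\|z\|^2}{h^2}.
\]
Expanding $\|w\|^2$ shows that $\|w\|=\|z\|\,\|z-c_j\|/h$. By the triangle inequality,
\[
 \frac1{\|w\|}\le\frac1{\|z\|}+\frac1{\|z-c_j\|}\le\frac2T,
 \qquad
 \frac{|E(v)|}{\|w\|}\le4r\Bigl(\frac1h+\frac1{\|z-c_j\|}\Bigr)\le\frac{8r}T .
\]
Let $\hat w=w/\|w\|$. Dividing \eqref{eq:ends} and \eqref{eq:middle} by $\|w\|$, we obtain
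\[
 \ip{\hat w}{v_1},\,\ip{\hat w}{v_2}\ge-\sin(\theta/10),
 \qquad \ip{\hat w}{u}\le\sin(\theta/10).
\]

The directions that make an angle greater than $\pi/2+\theta/10$ with $\hat w$ form an interval of length $\pi-\theta/5>1$, and it contains neither $v_1$ nor $v_2$. It is therefore disjoint from the interval of our arc, which has length at most $1$. The latter contains every direction within $\theta/4$ of $u$. So the angle between $u$ and $\hat w$ is at most $\pi/2+\theta/10-\theta/4<\pi/2-\theta/10$. This contradicts $\ip{\hat w}{u}\le\sin(\theta/10)$.
\end{proof}

\begin{theorem}\label{thm:upper}
If the uncertainty regions of $\PP$ are $n$ disks of ply at most $\sigma$ and spread at most $\lambda$, then the complexity of $\NZVD(\PP)$ is $O(n^2\min\{n,\sigma(1+\log_n\lambda)\})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(i), the sum in \eqref{eq:total} is $O(n^3)$. By Lemma~\ref{lem:basic}(iii), it is also at most twice the number of blocked arcs. Lemmas~\ref{lem:short} and~\ref{lem:medium} bound that number by
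\[
 O\bigl(n^2+\sigma Ln^2+\sigma n^{7/4}\log(2\lambda)\bigr).
\]
This is $O(\sigma Ln^2)$, because $\log(2\lambda)\le L\log n$.
\end{proof}

We turn to lower bounds. Call $x\in b_{ij}$ \emph{clear} if $\Delta(x)>R(x)>0$, so that $W(x)$ contains none of the disks. The next lemma lets us describe degenerate configurations.

\begin{lemma}\label{lem:alternate}
Suppose that at most $n$ disks, not necessarily in general position, are divided into groups of size at most $\sigma$, with disks of different groups disjoint. Suppose that for $X\ge1$ pairs of disjoint unit disks, the bisector contains $2M+1$ points that are alternately clear and blocked. Then there are $n$ disks in general position, with the same set of radii and with ply at most $\sigma$, whose diagram has at least $2MX$ vertices.
\end{lemma}

\begin{proof}
Add distant disjoint unit disks to bring the number to $n$. Being clear, being blocked, and being disjoint are strict inequalities, so the hypotheses survive a small perturbation of the centers. Between a clear point and a blocked point of $b_{ij}$ there is a point with $R=\Delta$, and it lies on $\gamma_i\cap\gamma_j$.

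Almost every perturbation is in general position and makes these $2MX$ points distinct. Indeed, for fixed $i,j,\ell$, at most two points satisfy $\delta_i=\delta_j=\Delta_\ell$. For one of them also to satisfy $\delta_{i'}=\Delta_\ell$ with $i'\ne i,j$, we need $i'\ne\ell$, and $c_{i'}$ must lie on one of two circles.
\end{proof}

\begin{theorem}\label{thm:lower}
For every integer $1\le\sigma\le n$ and every $\lambda\ge1$, there are $n$ disks of ply at most $\sigma$ and spread at most $\lambda$ whose nonzero Voronoi diagram has $\Omega(n^2\min\{n,\sigma(1+\log_n\lambda)\})$ vertices.
\end{theorem}

\begin{proof}
Put $m=\lfloor n/3\rfloor$ and $u(\varphi)=(\sin\varphi,\cos\varphi)$. We give two constructions. Each has unit disks $A_a$ and $B_b$, and a third family that blocks their bisectors. Let $W_{ab}(\varphi)$ be the disk that touches $A_a$ and $B_b$ from the outside and whose center lies in direction $u(\varphi)$ from the center $o_a$ of $A_a$. It is contained in the halfplane
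\[
 G_a(\varphi)=\{y\mid\ip{y-o_a}{u(\varphi)}\ge1\}.
\]
For a suitable angle $\eta$, the center of $W_{ab}(\varphi)$ will be clear at odd multiples of $\eta$ and blocked at even ones.

\medskip\noindent\emph{Case 1: $\lambda<n^{10}$.}
We may assume $\sigma\le m$, and it suffices to obtain $\Omega(\sigma n^2)$ vertices from unit disks. For $1\le a\le\lfloor m/\sigma\rfloor$, center $A_a$ at $o_a=(10a,-1)$. For $1\le b\le m$, center $B_b$ at $(-10b,0)$. For $1\le\ell\le\sigma$, let $C_{a\ell}$ be the unit disk centered at $o_a+(2+\eps)u(2\ell\eta)$. Here $\eta>0$ is small, and $\eps>0$ is small enough that $(2+\eps)\cos\eta<2$.

The disk $W_{ab}(0)$ has radius $(100(a+b)^2-1)/2$ and touches the $x$-axis from above at $(10a,0)$. It thus contains no disk of the first two families, and no unit disk centered at $(10a',1)$ with $a'\ne a$. As $\eta,\eps\to0$, the disks $C_{a'\ell}$ converge to that unit disk. So if $\eta$ is small enough and $0\le\varphi\le(2\sigma+1)\eta$, then $W_{ab}(\varphi)$ has radius greater than $2$, and the only disks it can contain are $C_{a1},\dots,C_{a\sigma}$.

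For $\varphi=2\ell\eta$, the centers of $A_a$, $C_{a\ell}$, and $W_{ab}(\varphi)$ are collinear, and $C_{a\ell}$ lies in the interior of $W_{ab}(\varphi)$. For an odd multiple $\varphi$ of $\eta$ in the above range, the minimum of $\ip{y-o_a}{u(\varphi)}$ over $C_{a\ell}$ is at most $(2+\eps)\cos\eta-1<1$. Hence $C_{a\ell}\not\subseteq G_a(\varphi)$. This gives $2\sigma+1$ alternately clear and blocked points.

Now take $\sigma$ copies of each $A_a$. The copies of $A_a$ form one group, the disks $C_{a1},\dots,C_{a\sigma}$ form another, and each $B_b$ is a group by itself. Lemma~\ref{lem:alternate} applies with $M=\sigma$ and $X=\sigma\lfloor m/\sigma\rfloor m\ge m^2/2$.

\medskip\noindent\emph{Case 2: $\lambda\ge n^{10}$.}
Set
\[
 L'=\lfloor\tfrac1{10}\log_n\lambda\rfloor,\qquad M=\min\{m,\sigma L'\},\qquad
 \eta=\frac1{6m^2},\qquad Q=\frac9{\eta^2}=324m^4\le n^5 .
\]
For $1\le a,b\le m$, center $A_a$ at $o_a=(3a,0)$ and $B_b$ at $(3b,H)$, where $H$ is large and is chosen last. For $1\le\ell\le M$, put
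\[
 g_\ell=Q^{\lceil\ell/\sigma\rceil},\qquad q_\ell=Qg_\ell/3=3g_\ell/\eta^2,
\]
and let $C_\ell$ be the disk of radius $q_\ell$ centered at $(q_\ell+g_\ell)u(2\ell\eta)$.

The disk $C_\ell$ lies in the annulus $g_\ell\le\|y\|<Qg_\ell$. Group these disks by the value of $g_\ell$, and make each unit disk a group by itself. The groups have size at most $\sigma$, and for large $H$ they are mutually disjoint. The spread is at most $Q^{L'+1}\le n^{10L'}\le\lambda$.

Let $\varphi\in\{\eta,2\eta,\dots,(2M+1)\eta\}$, so that $\varphi\le1/(2m)$. The inclusion $A_{a'}\subseteq G_a(\varphi)$ would require $3(a'-a)\sin\varphi\ge2$, whereas $3m\sin\varphi\le3/2$. So $W_{ab}(\varphi)$ contains no $A_{a'}$. As $H\to\infty$, the radius of $W_{ab}(\varphi)$ is asymptotic to $H/(2\cos\varphi)$, and the direction of its center from that of $B_b$ tends to $(\sin\varphi,-\cos\varphi)$. The same argument therefore shows that it contains no $B_{b'}$ when $H$ is large.

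The minimum of $\ip{y-o_a}{u(\varphi)}$ over $C_\ell$ is
\[
 (q_\ell+g_\ell)\cos(\varphi-2\ell\eta)-q_\ell-3a\sin\varphi .
\]
If $\varphi$ is an odd multiple of $\eta$, the cosine is at most $1-\eta^2/3$, so this minimum is at most $g_\ell-q_\ell\eta^2/3=0$. Then no $C_\ell$ lies in $G_a(\varphi)$, and the center of $W_{ab}(\varphi)$ is clear. If $\varphi=2\ell\eta$, the minimum is at least $g_\ell-3/2>1$. Then $C_\ell$ lies in the interior of $G_a(\varphi)$, and hence in the interior of $W_{ab}(\varphi)$ for large $H$. Lemma~\ref{lem:alternate} applies with $X=m^2$ and gives $2Mm^2$ vertices.
\end{proof}

\paragraph{Remarks.}
(i) The upper bound uses $\lambda$ only to count nonempty size classes. It therefore gives $O(\sigma Ln^2)$ whenever the radii can be covered by $L$ intervals of the form $[r,nr]$. For example, disjoint disks with a constant number of distinct radii have a diagram of complexity $O(n^2)$, however different those radii are.

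(ii) A diagram of complexity $\mu$ can be built in $O(n^2\log n+\mu)$ expected time, and stored in $O(\mu)$ space so that $\NZNN(x)$ is reported in $O(\log n+|\NZNN(x)|)$ time \cite[Theorems~2.5 and~2.11]{AAH}. For constant ply and polynomial spread, Theorem~\ref{thm:upper} makes these bounds $O(n^2\log n)$ time and $O(n^2)$ space.

\subsection{Discrete case}

Now each $P_i$ is a set of at most $k$ locations. For $\ell\ne i$, let
\[
 K_{i\ell}=\{x\mid\Delta_\ell(x)\le\delta_i(x)\}
 =\bigcap_{a\in P_i,\ p\in P_\ell}\{x\mid\|x-p\|\le\|x-a\|\}.
\]
This is a convex polygon, possibly empty or unbounded, with $O(k)$ edges \cite[Lemma~2.13]{AAH}. The curve $\gamma_i$ is the boundary of $\bigcup_{\ell\ne i}K_{i\ell}$.

Each edge of $K_{i\ell}$ lies on the perpendicular bisector of some $a\in P_i$ and $p\in P_\ell$. Along it, $\delta_i(x)=\|x-a\|=\|x-p\|=\Delta_\ell(x)$. We say that $a$ \emph{owns} this edge.

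At a point $x\in\gamma_i$ we have $\delta_i(x)=\Delta(x)$. The circle of radius $\Delta(x)$ about $x$ passes through at most three locations, and every edge of the diagram at $x$ lies on the bisector of two of them. So $x$ lies on at most three of the curves, and vertices have bounded degree. It therefore suffices to count crossings and breakpoints.

Fix $i\ne j$. An edge of the ordinary Voronoi diagram of $P_i\cup P_j$ is \emph{mixed} if it separates a site $a\in P_i$ from a site $b\in P_j$. We regard such edges as relatively open. For $x$ on a mixed edge $e$, let $W(x)$ be the disk centered at $x$ whose boundary passes through $a$ and $b$. For $\ell\ne i,j$, put
\[
 I(e,\ell)=\{x\in e\mid P_\ell\subset\operatorname{int}W(x)\}.
\]
A location $p\in P_\ell$ is interior to a disk bounded by a circle through $a$ and $b$ exactly when the center lies on a certain open ray of their bisector. This ray points toward the side of the line $ab$ that contains $p$. Hence $I(e,\ell)$ is an open interval. Call it \emph{inner} if it is nonempty and has two endpoints in $e$.

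\begin{lemma}\label{lem:inner}
If $I(e,\ell)$ is inner, then $I(e',\ell)$ is empty for every other mixed edge $e'$.
\end{lemma}

\begin{proof}
Take the line through the sites $a,b$ of $e$ to be horizontal, and let $x_1$ and $x_2$ be the lower and upper endpoints of $I(e,\ell)$. There is a location $p\in P_\ell\cap\partial W(x_1)$ above this line and a location $p'\in P_\ell\cap\partial W(x_2)$ below it. Both are interior to $W(x)$ for $x\in I(e,\ell)$, so $pp'$ crosses the open segment $ab$.

Suppose that $x'\in I(e',\ell)$, and let $W'=W(x')$. The interior of $W'$ contains $pp'$ but neither $a$ nor $b$. So $W'$ meets the horizontal line only within the segment $ab$. Since $e'\ne e$, there is a site $c\in P_i\cup P_j$ on $\partial W'$ other than $a$ and $b$. By symmetry, assume that $c$ is below the line. The segment $cp$ lies in $W'$, and thus meets $ab$ at a point $y$.

Let $\pow_W(z)$ be the squared distance from $z$ to the center of a disk $W$, minus its squared radius. The function $g=\pow_{W'}-\pow_{W(x_1)}$ is affine. We have $g(a),g(b)\ge0$, which gives $g(y)\ge0$. We also have $g(c)\le0$ and $g(p)<0$, which gives $g(y)<0$, a contradiction.
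\end{proof}

\begin{lemma}\label{lem:cross}
The curves $\gamma_i$ and $\gamma_j$ have $O(n+k)$ crossings.
\end{lemma}

\begin{proof}
At a crossing $x$ we have $\delta_i(x)=\delta_j(x)=\Delta(x)$. So $x$ is one of the $O(k)$ Voronoi vertices of $P_i\cup P_j$, or it lies on a mixed edge $e$.

In the second case, at least one of the two crossing edges is not parallel to $e$. Hence $\partial W(x)$ passes through a third location, which belongs to some $P_\ell\subset W(x)$ with $\ell\ne i,j$. By general position, the other locations of $P_\ell$ are interior to $W(x)$. Thus $I(e,\ell)$ is nonempty and has $x$ as an endpoint. Since $\delta_i(x)=\Delta(x)$, no interval $I(e,\ell')$ contains $x$. So $x$ is an endpoint of a component of $\bigcup_\ell I(e,\ell)$.

All but at most two of the components on $e$ contain an inner interval. There are $O(k)$ mixed edges, and by Lemma~\ref{lem:inner} they carry at most $n$ inner intervals in total.
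\end{proof}

For breakpoints we use two classical facts; see also \cite{SA}. The lower envelope of $m$ continuous functions, each defined on an interval and each two meeting at most once, has $O(m\alpha(m))$ vertices~\cite{HS}. There are $m$ segments whose lower envelope has $\Omega(m\alpha(m))$ vertices~\cite{WS}.

\begin{lemma}\label{lem:break}
Each $\gamma_i$ has $O(kn\alpha(n))$ breakpoints.
\end{lemma}

\begin{proof}
The polygons $K_{i\ell}$ have $O(kn)$ vertices in total. Any other breakpoint is an intersection of edges of two polygons. These edges have the same owner, since no four locations are cocircular. Let $N_a$ be the number of edges owned by $a\in P_i$, so that $\sum_aN_a=O(kn)$.

Suppose that $y$ lies on an edge of $K_{i\ell}$ owned by $a$, and that $x$ lies beyond $y$ on the ray from $a$. The disk about $y$ with radius $\|y-a\|$ contains $P_\ell$. Apart from the point $a$, this disk is interior to the disk about $x$ with radius $\|x-a\|$. Hence $\Delta_\ell(x)<\|x-a\|$. This has two consequences. A ray from $a$ meets the edges of $K_{i\ell}$ owned by $a$ in at most one point. Also, every point of $\gamma_i$ on an edge owned by $a$ lies on the lower envelope of those $N_a$ edges, in polar coordinates about $a$.

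Divide the directions about $a$ into $O(1+N_a/n)$ sectors of angle less than $\pi$, each having in its interior at most $n$ ends of the angular ranges of these edges. At most $n$ edges span a sector, one for each $\ell$. So $O(\min\{n,N_a\})$ edges appear in each sector, and the envelope has
\[
 O\bigl((1+N_a/n)\min\{n,N_a\}\,\alpha(n)\bigr)=O(N_a\alpha(n))
\]
vertices. Summing over $a$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:discrete}
For every $k\ge2$, the maximum complexity of $\NZVD(\PP)$, over sets of $n$ uncertain points in the plane with at most $k$ locations each, is $\Theta(n^3+kn^2\alpha(n))$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:cross} and~\ref{lem:break}. We give one construction for each term of the lower bound. In both, $z$ is a location so distant that, in the bounded region under consideration, it is never the nearest location of its set and no set containing it determines $\Delta$.

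\medskip\noindent\emph{The term $n^3$.}
Let $m=\lfloor n/3\rfloor$, $a=(-1,0)$, and $b=(1,0)$. Let $W_t$ be the disk centered at $(0,t)$ with $a$ and $b$ on its boundary. Its highest and lowest points are $(0,t\pm\sqrt{1+t^2})$, and both rise strictly with $t$. For $1\le\ell\le m$, let $P_\ell$ consist of the highest point of $W_{2\ell-1/2}$ and the lowest point of $W_{2\ell+1/2}$. Then $P_\ell$ is interior to $W_{2\ell}$, and it is not contained in $W_t$ for any odd integer $t$.

Add $m$ copies of $\{a,z\}$ and $n-2m$ copies of $\{b,z\}$, and perturb all locations into general position. Let $P_i$ be a copy of the first kind and $P_j$ one of the second. Along the bisector of their perturbed locations $a$ and $b$, the function $\Delta-\delta_i$ changes sign at least $2m$ times. At each change the circle passes through exactly one further location, so $\gamma_i$ and $\gamma_j$ cross there. This gives $\Omega(n^3)$ vertices.

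\medskip\noindent\emph{The term $kn^2\alpha(n)$.}
We may assume $k\ge3$. Let $m=\lfloor n/2\rfloor$, and take $m$ segments over the interval $(-1/4,1/4)$ whose lower envelope has $\Omega(m\alpha(m))$ vertices. All but $O(m)$ of these vertices are crossings that are not vertically aligned with an endpoint. Extend the $\ell$th segment by two steep rays to the graph of a convex function $g_\ell$. If the rays are steep enough, all those crossings are corners of $\min_\ell g_\ell$. For small $\eps>0$, define
\[
 G_\ell(\xi)=\max_{t=1,\dots,\lfloor k/3\rfloor}\bigl(2t\xi-t^2+\eps g_\ell(\xi-t)\bigr).
\]
This is a maximum of at most $k$ linear functions. When $|\xi-t|\le1/4$, the value $2t\xi-t^2$ exceeds the corresponding value for any other integer by at least $1/2$, so the $t$th term attains the maximum. Hence $\min_\ell G_\ell$ has $\Omega(km\alpha(m))$ corners.

Choose a point $a$ below the graphs of all these linear functions. Let $P_\ell$ consist of the reflections of $a$ in the lines that define $G_\ell$. Then $\{x\mid\Delta_\ell(x)\le\|x-a\|\}$ is the region on and above the graph of $G_\ell$. Add $n-m$ copies of $\{a,z\}$, and perturb all locations into general position. For each copy $P_i$, in a bounded region containing all the corners, $\gamma_i$ is the graph of a piecewise-linear function arbitrarily close to $\min_\ell G_\ell$. It therefore has a breakpoint near each corner. Since a point lies on at most three curves, there are $\Omega(kn^2\alpha(n))$ vertices.
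\end{proof}

\section{Nonzero Voronoi diagram in higher dimensions}

The definitions extend to balls in $\reals^d$, with each $\gamma_i$ now a hypersurface. The proof of Lemma~\ref{lem:basic}(ii) used the fact that a line meets the unit circle at most twice. For $d\ge3$ a hyperplane can meet the unit sphere in infinitely many points, and the saving of Theorem~\ref{thm:upper} disappears.

\begin{theorem}\label{thm:high}
Fix $d\ge3$. The nonzero Voronoi diagram of $n$ balls in $\reals^d$ has complexity $O(n^{d+1})$, and there are $n$ disjoint unit balls for which it has $\Omega(n^{d+1})$ vertices.
\end{theorem}

\begin{proof}
The graphs of the $2n$ functions $\|x-c_i\|\pm r_i$ are semialgebraic hypersurfaces of constant description complexity in $\reals^{d+1}$, so their arrangement has $O(n^{d+1})$ faces~\cite{SA}. The faces on the graph of $\Delta$ project to a refinement of the diagram. This proves the upper bound.

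For the lower bound, let $m=\lfloor n/2\rfloor$. In the hyperplane $x_d=0$, take a large $(d-2)$-sphere centered at the origin. Choose points $c_1,\dots,c_m,v_1,\dots,v_m$ on it, at pairwise distances greater than $10$, so that every $d$ of the $c_i$ are affinely independent. Write $o(t)=(0,\dots,0,t)$. For small $\eps>0$, let $z_\ell$ be the point of the segment $v_\ell\,o(2\ell)$ at distance $2+\eps$ from $v_\ell$. The unit balls centered at the $c_i$ and the $z_\ell$ are disjoint. If $n$ is odd, add one distant unit ball.

Let $W(t)$ be the ball centered at $o(t)$ that touches all the balls at the $c_i$ from the outside. It contains the ball at $z_\ell$ if and only if
\[
 \|o(t)-z_\ell\|+2\le\|o(t)-v_\ell\| .
\]
For $t=2\ell$ this holds strictly. For $\eps=0$ and $t\ne2\ell$ it fails, by the strict triangle inequality. So if $\eps$ is small, it fails for all $\ell$ and all $t\in\{1,3,\dots,2m+1\}$. The points $o(1),\dots,o(2m+1)$ are thus alternately clear and blocked.

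Perturb the centers slightly and generically. The points equidistant from any $d$ of the $c_i$ form a line close to the $x_d$-axis, along which the alternation persists. This line contains at least $2m$ common points of the corresponding $d$ hypersurfaces $\gamma_i$. They are isolated, since a line meets each hyperboloid sheet $\delta_i=\Delta_\ell$ at most twice. As in Lemma~\ref{lem:alternate}, different $d$-tuples give different points. Hence there are at least $2m\binom md=\Omega(n^{d+1})$ vertices.
\end{proof}

\section{Conclusions}

We have determined the worst-case complexity of the nonzero Voronoi diagram for disks and balls of any ply and spread, and for planar discrete distributions with any bound $k\ge2$ on the number of locations. Two questions remain open.
\begin{enumerate}
\item[(i)] What is the tight bound for disjoint fat convex regions of constant description complexity? A remark in \cite{AAH} indicates that the $O(\lambda n^2)$ bound extends to them, but Lemma~\ref{lem:basic}(ii) is specific to disks.
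\item[(ii)] Can the diagram of disjoint disks of polynomial spread be constructed in $O(n^2)$ time?
\end{enumerate}

\end{document}
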